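\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{The Overconfidence of BART:\\ Vanishing Coverage of Credible Intervals and a Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian additive regression trees (BART) are popular largely because they supply credible intervals along with their estimates. The posterior is known to contract at near-minimax rates, but the validity of the intervals has remained open. We show that they are asymptotically invalid. In correctly specified Gaussian regression with any fixed number of trees, the coverage of the pointwise credible intervals of the exact posterior, averaged over the covariates, tends to zero at every nominal level. This holds for the original prior and for its exponentially decaying and Dirichlet variants. It holds for every nonconstant analytic regression function with at most pairwise interactions, including linear functions, and for almost every function in the piecewise heterogeneous anisotropic H\"older classes with exponents below one. Widening the intervals by any factor $o((\log n)^{1/4})$ does not help, whereas any factor of larger order than $(\log n)^{1/2}$ raises the coverage to one. We also give adaptive intervals, computed from the leaf counts of posterior draws, for which the threshold is exactly $(\log n)^{1/2}$. The proof rests on an inequality, valid for arbitrary priors, that limits how far two posterior draws can lie on opposite sides of a given function.
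\end{abstract}

\section{Introduction}

\subsection{Motivation}

A leading reason to prefer BART \citep{chipman2010} to boosting or random forests is that it reports uncertainty. The $2.5\%$ and $97.5\%$ posterior quantiles of $f(x)$ are part of its standard output. They are routinely read as confidence limits for the true regression function $f_0(x)$, most prominently in causal inference \citep{hill2011,hahn2020}.

The theory of BART has mainly concerned estimation. \citet{rockova2020}, \citet{lineroyang2018} and \citet{saha2019} obtained near-minimax contraction rates under isotropic smoothness. \citet{jeong2023} extended these rates to discontinuous functions whose anisotropic smoothness varies over the domain, and \citet{heo2026} studied trees with rotated axes. A contraction rate bounds the distance from the posterior to the truth. It does not say whether the posterior is as wide as that distance, and this is what decides coverage.

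Doubts about the intervals have often been directed at the computation. \citet{tan2024} show that a version of the BART sampler slows down as the sample grows, and they name poor calibration as a possible consequence. A more basic question is left open: would a perfect sampler produce valid intervals?

\subsection{Our Contribution}

With a fixed number of trees, it would not. We prove that, at a typical covariate value, two independent posterior draws are much closer to each other than either is to the truth. The posterior settles on one side of $f_0(x)$, and its credible interval misses.

Positive results on uncertainty quantification with trees concern other objects. \citet{castillo2021} and \citet{rockova2024} construct confidence bands from single trees in one dimension, and \citet{breunig2025} correct the BART posterior for inference on a semiparametric functional. We know of no earlier theorem that determines the coverage of the pointwise intervals that BART itself reports.

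That nonparametric credible sets can fail goes back to \citet{cox1993} and \citet{freedman1999}. The closest work to ours is \citet{rousseau2020}, on sieve priors whose models are indexed by their dimension. They show that credible balls cover after inflation by $\sqrt{\log n}$, and that this factor is needed in a regression example. Their explanation is that the marginal likelihood charges $\log n$ per parameter, so that the bias of the selected model exceeds its standard error.

This mechanism is also present in BART, but it does not settle the question. With $K$ leaves there are $n^{cK}$ competing partitions, the trees are not identifiable, and moving a split changes $f(x)$ by as much as the bias. If the posterior ranged freely over the well-fitting forests, its intervals could be wide enough. The main task is to show that it does not, without being able to describe which forests it selects.

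Our results are as follows.
\begin{itemize}
\item \textbf{Vanishing coverage.} Credible intervals of any fixed level have average coverage tending to zero, at the sample points and at new points. The failure is not confined to the specially constructed functions behind impossibility theorems such as that of \citet{low1997}. It occurs for linear functions, for the test function of \citet{friedman1991}, and for almost every function in the classes of \citet{jeong2023} with exponents below one.
\item \textbf{Exact posterior error.} We determine the order of the pointwise error of a posterior draw. In particular, the logarithmic factor in the rate of \citet{jeong2023} cannot be removed. The analysis includes the original polynomially decaying tree prior, which the contraction results above modify.
\item \textbf{A repair.} The inflation needed for coverage lies between $(\log n)^{1/4}$ and $(\log n)^{1/2}$. An interval based on posterior leaf counts attains coverage one, adaptively, with length of essentially the same order as the error.
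\item \textbf{Two tools.} We prove an inequality for two posterior draws under an arbitrary prior, and a complexity bound for forests that contains no logarithmic factor. Together they control the spread of the posterior across partitions.
\end{itemize}

\subsection{Preview and Outline of the Paper}

Consider the regression model
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+\varepsilon_i,\qquad X_i\sim Q,\qquad \varepsilon_i\sim \mathrm N(0,\sigma_0^2),\qquad i=1,\dots,n,
\end{equation}
where all the $X_i\in[0,1]^p$ and $\varepsilon_i$ are independent. Take, for instance, a nonconstant linear $f_0$ with $p\le 200$, and fit BART with $200$ trees. At a typical covariate value, a posterior draw is at distance of exact order $(\log n/n)^{1/3}$ from the truth. Two draws are at distance at most of order $(\log n/n)^{1/3}(\log n)^{-1/4}$ from each other (Theorem~\ref{thm:main}). The fraction of covariate values at which the $95\%$ interval contains the truth therefore tends to zero (Theorem~\ref{thm:cover}).

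Sections~\ref{sec:prelim} and~\ref{sec:prior} describe the forests and the priors. Section~\ref{sec:approx} states our condition on $f_0$ and gives two families that satisfy it. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:disc} discusses their limits. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

The dimension $p$, the number of trees $T$, the truth $(f_0,\sigma_0,Q)$ and the hyperparameters are fixed as $n\to\infty$. Positive constants $c$ and $C$ may depend on these and may change from line to line. The symbols $\lesssim$ and $\asymp$ hide such constants, and $a_n\ll b_n$ means $a_n/b_n\to0$.

We write $D_n$ for the data, $\Pi(\cdot\mid D_n)$ for the posterior, and $\PP_0$ for the joint law of the data and of any posterior draws. The empirical measure of the covariates is $P_n$, and $\|f\|_{1,n}=\int|f|\,dP_n$. Lebesgue measure is $\Leb$, and $\|f\|_\infty$ is the essential supremum. All suprema below run over finitely many jointly measurable finite-dimensional families, so they are measurable after completion.

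\subsection{Bayesian Trees and Forests}

A \emph{tree} starts from $[0,1]^p$ and repeatedly divides a box into its parts $\{x_j\le\tau\}$ and $\{x_j>\tau\}$, where $\tau$ is interior to the $j$th side of the box. The terminal boxes are its \emph{leaves}. An \emph{ensemble} $\cE$ consists of $T$ trees. Write $\Omega^t_k$ for the leaves of tree $t$ and $K(\cE)$ for the total number of leaves. Step-heights $\beta^t_k\in\RR$ define the \emph{forest}
\[
f(x)=\sum_{t=1}^T\sum_k\beta_k^t\,\one\{x\in\Omega_k^t\}.
\]
We denote by $\cF_K$ the set of all forests with $K(\cE)\le K$, with arbitrary split-points and step-heights. Each point $x$ lies in $T$ leaves, one per tree. The smallest number of sample points in any of these $T$ leaves is denoted by $N_\cE(x)$.

\section{Tree and Forest Priors}\label{sec:prior}

Split-points in coordinate $j$ are drawn from a finite set $Z_j\subset(0,1)$. Following \citet{jeong2023}, we call $(Z_1,\dots,Z_p)$ a split-net. We consider the following priors.

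\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The split-net may depend on the covariates but not on the responses. With probability tending to one, for every $j$ we have $|Z_j|\le n^C$, and each of the closed intervals into which $Z_j$ divides $[0,1]$ contains at most $C\log n$ of $X_{1j},\dots,X_{nj}$.
\item\label{P2} Given a probability vector $\eta$, the trees are independent. A node at depth $\ell$ that has an available split-point is split with probability $\nu_\ell$, where
\[
e^{-C(\ell+1)}\le\nu_\ell\le1-c,\qquad \limsup_{\ell\to\infty}\nu_\ell<1/2 .
\]
The coordinate is chosen among those with an available split-point, with probability proportional to $\eta_j$. The split-point is uniform among the available ones. The vector $\eta$ is either fixed with positive entries or has a Dirichlet prior.
\item\label{P3} The step-heights are independent $\mathrm N(0,c_\beta/T)$ variables. The variance $\sigma^2$ is independent of the forest and has a positive continuous density on $(0,\infty)$, such as an inverse gamma density.
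\end{enumerate}

When $Q$ has a bounded density, \ref{P1} holds for the observed covariate values. By a Chernoff bound it also holds for a regular grid with between $n$ and $n^C$ points per coordinate. Condition~\ref{P2} covers the original choice $\nu_\ell=0.95(1+\ell)^{-2}$ of \citet{chipman2010}, the choice $\nu_\ell=\nu^{\ell+1}$ of \citet{saha2019} and \citet{jeong2023}, and the Dirichlet prior of \citet{linero2018}.

We use only three properties of the prior on ensembles. On the event in \ref{P1}, for $n\ge2$ and any constant $C'$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\Pi(K(\cE)\ge k)\le Ce^{-ck}$ for all $k$;
\item\label{T2} at most $n^{Ck}$ ensembles on the split-net have $K(\cE)\le k$;
\item\label{T3} every ensemble on the split-net with $K(\cE)\le k$ and depth at most $C'\log n$ has prior probability at least $n^{-Ck}$, where $C$ depends on $C'$.
\end{enumerate}
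For \ref{T1}, the subtrees below a fixed depth are dominated by boundedly many subcritical binary Galton--Watson trees, whose sizes have exponential tails. For \ref{T2}, the shapes are encoded by at most $2k$ bits and each split has at most $pn^C$ rules. For \ref{T3}, the event $\min_j\eta_j\ge c$ has prior probability bounded away from zero, and on it each node makes its prescribed choice with probability at least $n^{-C}$.

\section{Approximating the True Function}\label{sec:approx}

\subsection{The Tree Order of a Function}

If $f_0$ is itself a forest, it has no approximation bias. We study the opposite case, in which forests approach $f_0$ at a definite polynomial rate.

\begin{definition}[Tree order]\label{def:order}
Let $s>0$. A function $f_0$ has \emph{tree order} $s$, for a given $T$, if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For all large $K$ there is $g\in\cF_K$, of depth at most $C\log K$ and with step-heights bounded by $C$, such that $\|g-f_0\|_\infty\le CK^{-s}$.
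\item\label{R2} For every $\zeta>0$ there is $c_\zeta>0$ such that, for all large $K$,
\[
\sup_{g\in\cF_K}\Leb\{x:|g(x)-f_0(x)|\le c_\zeta K^{-s}\}\le\zeta .
\]
\end{enumerate}
\end{definition}

Condition~\ref{R1} is the usual requirement for a contraction rate. Condition~\ref{R2} says that no forest of that size does substantially better on a substantial part of the domain. It is of the same kind as the self-similarity conditions under which credible sets are usually shown to \emph{succeed}.

\subsection{Examples}

For $S\subseteq\{1,\dots,p\}$, let $\partial_S=\prod_{j\in S}\partial/\partial x_j$. We say that $f_0$ has \emph{at most pairwise interactions} if $\partial_Sf_0\equiv0$ whenever $|S|\ge3$.

\begin{proposition}[Smooth functions]\label{prop:smooth}
Let $f_0$ be nonconstant and $p$ times continuously differentiable on $[0,1]^p$. Suppose that each $\partial_Sf_0$ with $S\neq\varnothing$ vanishes either identically or only on a null set, as is the case for real-analytic functions. If $f_0$ has at most pairwise interactions, or if $T\le2$, then $f_0$ has a tree order $s\in[1/p,1]$. If $f_0$ depends on exactly $d$ variables, then $s=1/d$ when $T=1$, and $s=1$ when $f_0$ is additive and $T\ge d$.
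\end{proposition}
\begin{proof}See Section~\ref{app:props} in the Appendix, where \eqref{eq:s} gives $s$.\end{proof}

For every $T$, the proposition covers all nonconstant linear and quadratic functions. It also covers Friedman's function $10\sin(\pi x_1x_2)+20(x_3-\frac12)^2+10x_4+5x_5$, the benchmark used by \citet{chipman2010}.

Next we turn to the classes of \citet{jeong2023}, which allow interactions of any order. Fix a set $S_0$ of $d$ coordinates and a partition of $[0,1]^d$ into boxes $\Xi_1,\dots,\Xi_R$ with nonempty interiors. Fix exponents $\alpha_{rj}\in(0,1)$ with $\sum_{j=1}^d1/\alpha_{rj}=d/\bar\alpha$ for every $r$. Let $\Gamma$ be the linear space of functions $f(x)=h(x_{S_0})$ such that, for some H\"older coefficient $\lambda<\infty$,
\[
|h(x)-h(y)|\le\lambda\sum_{j=1}^d|x_j-y_j|^{\alpha_{rj}},\qquad x,y\in\Xi_r,\quad r=1,\dots,R .
\]

\begin{proposition}[Piecewise heterogeneous anisotropic functions]\label{prop:generic}
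There is a random continuous function $\xi\in\Gamma$, whose supremum norm and H\"older coefficient are bounded by a nonrandom constant, with the following property. For every $T\ge1$, every $f\in\Gamma$ and every $\kappa>0$, the function $f+\kappa\xi$ almost surely has tree order $s=\bar\alpha/d$.
\end{proposition}
\begin{proof}See Section~\ref{app:props} in the Appendix.\end{proof}

This is what we mean by \emph{almost every} function in $\Gamma$. Every translate of the exceptional set is null for one fixed probability measure, as in the notion of prevalence of \citet{hunt1992}.

\section{BART in Nonparametric Regression}\label{sec:main}

\subsection{Posterior Error and Posterior Spread}

We make the following assumptions in model \eqref{eq:model}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The distribution $Q$ has a bounded density, and $\sigma_0>0$.
\item\label{A2} The function $f_0$ has tree order $s$.
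\item\label{A3} The evaluation point $X_*$ is chosen uniformly at random from $X_1,\dots,X_n$. If the split-net is nonrandom, $X_*$ may instead be an independent draw from $Q$.
\end{enumerate}
Define
\[
\epsilon_n=\Big(\frac{\log n}{n}\Big)^{s/(2s+1)},\qquad \delta_n=\frac{\epsilon_n}{\sqrt{\log n}} .
\]
For $s=\bar\alpha/d$, the sequence $\epsilon_n$ is the rate of \citet{jeong2023} in fixed dimension.

\begin{theorem}[Error and spread]\label{thm:main}
Assume \ref{A1}--\ref{A3} and \ref{P1}--\ref{P3}. Let $(f,\cE,\sigma)$ and $(f',\cE',\sigma')$ be independent draws from the posterior. For every sequence $M_n\to\infty$, with $\PP_0$-probability tending to one,
\begin{align}
\epsilon_n/M_n&\le|f(X_*)-f_0(X_*)|\le M_n\epsilon_n,\label{eq:error}\\
\delta_n/M_n&\le|f(X_*)-f'(X_*)|\le M_n\epsilon_n(\log n)^{-1/4},\label{eq:spread}\\
\delta_n/M_n&\le\sigma/\sqrt{N_\cE(X_*)}\le M_n\delta_n .\label{eq:count}
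\end{align}
Moreover, $\Pi(\|f-f_0\|_{1,n}>M_0\epsilon_n\mid D_n)\to0$ in probability for some constant $M_0$.
\end{theorem}
\begin{proof}See Section~\ref{app:main} in the Appendix.\end{proof}

The essential comparison is between the lower bound in \eqref{eq:error} and the upper bound in \eqref{eq:spread}. The latter accounts for all sources of posterior uncertainty, including the tree shapes and the split-points. The three upper bounds and the last assertion use only \ref{R1}.

\subsection{Coverage of Credible Intervals}

Fix $\gamma\in(0,1)$. Let $I_n(x)$ be the interval between the $\gamma/2$ and $1-\gamma/2$ posterior quantiles of $f(x)$, and let $w_n(x)$ be its length. Let $\hat f_n(x)$ be the posterior median of $f(x)$. Finally, let $v_n(x)$ be a posterior median of $\sigma/\sqrt{N_\cE(x)}$, with $\sigma/0=\infty$.

\begin{theorem}[Coverage]\label{thm:cover}
Assume \ref{A1}--\ref{A3} and \ref{P1}--\ref{P3}, and let $L_n$ be a positive sequence.
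\begin{enumerate}[label=\rm(\roman*)]
\item The credible interval has vanishing coverage:
\[
\PP_0\{f_0(X_*)\in I_n(X_*)\}\to0 .
\]
\item The inflated interval $\hat f_n\pm L_nw_n$ satisfies
\[
\PP_0\{|\hat f_n(X_*)-f_0(X_*)|\le L_nw_n(X_*)\}\to
\begin{cases}0&\text{if }L_n\ll(\log n)^{1/4},\\ 1&\text{if }L_n\gg(\log n)^{1/2}.\end{cases}
\]
\item The leaf-count interval $\hat f_n\pm L_nv_n$ has length of order $L_n\delta_n$ in probability at $X_*$, and
\[
\PP_0\{|\hat f_n(X_*)-f_0(X_*)|\le L_nv_n(X_*)\}\to
\begin{cases}0&\text{if }L_n\ll(\log n)^{1/2},\\ 1&\text{if }L_n\gg(\log n)^{1/2}.\end{cases}
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{app:cover} in the Appendix.\end{proof}

Assertion (i) says that the fraction of sample points at which the interval covers tends to zero in probability. This fraction is the coverage usually reported in simulation studies. With a nonrandom split-net, (i) also says that the function $x\mapsto\PP_0\{f_0(x)\in I_n(x)\}$ tends to zero in $Q$-measure.

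\begin{remark}
Using shortest intervals does not help. For $\gamma<1/2$, a shortest interval of posterior probability $1-\gamma$ contains $\hat f_n(x)$ and has length at most $w_n(x)$. So (ii) applies to it with $L_n=1$.
\end{remark}

\begin{remark}
The interval in (iii) needs only quantities that are available in each posterior draw, and it does not involve $s$. If $L_n/\sqrt{\log n}$ diverges slowly, its length exceeds the actual error $\epsilon_n$ by only that slowly diverging factor. The guarantee is for each $f_0$ satisfying \ref{A2}; we do not claim uniformity over a H\"older ball.
\end{remark}

\subsection{An Inequality for Two Posterior Draws}

The upper bound in \eqref{eq:spread} comes from a result that has nothing to do with trees.

\begin{theorem}[Two-draw inequality]\label{thm:two}
Let $Y=\mu_0+\varepsilon\in\RR^n$ with $\varepsilon\sim\mathrm N(0,\sigma_0^2I)$. In the model $\mathrm N(\mu,\sigma^2I)$, take any prior under which $\mu\in\mathcal M\subseteq\RR^n$ and $|\log(\sigma^2/\sigma_0^2)|\le\rho$ almost surely, where $0\le\rho\le1$. For $y\in\RR$, put
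\[
H(y)=\EE\max_{\mu\in\mathcal M}\Big|\sum_{i=1}^n\varepsilon_i\one\{\mu_i>\mu_{0i}+y\}\Big| .
\]
Then two independent posterior draws $\mu$ and $\mu'$ satisfy
\[
\EE\sum_{i=1}^n(\mu_i-\mu_i')\,\one\{\mu_i'\le\mu_{0i}+y<\mu_i\}\le10\big(H(y)+\rho n|y|\big).
\]
\end{theorem}
\begin{proof}See Section~\ref{app:two} in the Appendix.\end{proof}

The proof combines Gaussian integration by parts \citep{stein1981} with the fact that derivatives of posterior means are posterior covariances \citep{hatsell1971}. Arguments of this type are familiar for random-field models; see \citet{chatterjee2015}. The point here is to apply them to threshold indicators instead of to $\mu$ itself. Narrow spikes that fit the noise can make the Gaussian width of a class of forests large, but they are nearly invisible to the indicators.

For forests with $K$ leaves, the usual counting argument gives $H(y)\lesssim\sqrt{nK\log n}$. At the size selected by the posterior this is of order $n\epsilon_n$, which yields no conclusion. Lemma~\ref{lem:width} removes the logarithm, and this produces the gap between spread and error.

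\section{Discussion}\label{sec:disc}

With a fixed number of trees, the BART posterior can estimate at a near-minimax rate and still be overconfident at almost all covariate values. The cause lies in the posterior itself, so better sampling cannot remove it.

The results have several limits. The separation between spread and error is logarithmic, and its constants depend on $T$. The theorems therefore do not predict the coverage at a particular sample size. We treat the hyperparameters as fixed, whereas software commonly calibrates them to the responses, and we require the split-net to become finer with $n$. The results concern intervals for $f_0(x)$, not prediction intervals for a new response.

We leave three questions open. The first is the exact inflation needed for $I_n$, between the powers $1/4$ and $1/2$ of $\log n$. The second is whether the conclusion holds for smooth functions with three-way interactions when $T\ge3$. The third is what happens when $p$ or $T$ grows with $n$. As $T\to\infty$ the prior approaches a Gaussian process \citep{mccartan2026}, for which there is no selection of partitions. Theorem~\ref{thm:cover} shows that, under its other assumptions, valid uninflated intervals would require $T$ to grow, and it would be useful to know how fast.

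\appendix
\section*{Appendix}
\section{Technical Proofs}

\subsection{Two Lemmas on Forests}

\begin{lemma}[Pruning]\label{lem:prune}
Select at most $k$ of the leaves of a forest $g$. There is $\tilde g\in\cF_{k+T}$ that agrees with $g$ at every point whose $T$ leaves are all selected.
\end{lemma}

\begin{proof}
Replace each tree that has no selected leaf by a constant. In each other tree, as long as some split has no selected leaf on one side, delete that split and that side, and attach the remaining subtree to the parent. Only selected leaves survive. A point of a selected leaf is still routed to it by the surviving splits.
\end{proof}

\begin{lemma}[Width of threshold patterns]\label{lem:width}
Let $x_1,\dots,x_N\in[0,1]^p$ and $y_1,\dots,y_N\in\RR$ be arbitrary. Let $e_1,\dots,e_N$ be independent Rademacher or standard normal variables. There is $C$, depending only on $p$ and $T$, such that for all $K\ge T$,
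\[
\EE\sup_{g\in\cF_K}\Big|\sum_{i=1}^Ne_i\one\{g(x_i)>y_i\}\Big|\le C\sqrt{NK}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B\subseteq\{0,1\}^N$ be the set of patterns $(\one\{g(x_i)>y_i\})_i$. We show that, for $\delta\in(0,1]$, it can be covered by $(C/\delta)^{CK}$ Hamming balls of radius $\delta N$. Since $0\in\mathcal B$, Dudley's entropy bound \citep[Corollary~2.2.8]{vdvw1996} then bounds the expectation by
$C\sqrt N\int_0^1\sqrt{K\log(C/a^2)}\,da\lesssim\sqrt{NK}$.

\emph{Rounding.} Put $r=\delta N/(2K)$. Given $g\in\cF_K$, modify each tree from the root downwards, keeping the step-heights. Let $I$ be the set of indices that reach a node $v$ of the modified tree. The original rule at $v$ divides $I$ into a lower and an upper part along a coordinate $j_v$. Let $I'$ be a smaller part, let $o_v$ record which one it is, and put $k_v=\lfloor|I'|/r\rfloor$.

If $I'$ is the lower part, replace it by the smallest set of the form $\{i\in I:x_{ij_v}\le\tau\}$, $\tau\in\RR$, that has at least $k_vr$ elements. Send the rest of $I$ to the other child. If $I'$ is the upper part, proceed symmetrically.

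The new part is contained in $I'$ and omits fewer than $r$ of its elements. Hence at most $Kr=\delta N/2$ indices change their leaf in some tree. Both children of $v$ receive at least $k_vr$ indices. The new assignment of indices to leaves is determined by the shapes of the trees and the labels $(j_v,o_v,k_v)$.

\emph{Counting.} Fix $k\ge1$. By induction from the leaves, a subtree that contains $q\ge1$ nodes with $k_v\ge k$ receives at least $(q+1)kr$ indices. So the ensemble has at most $TN/(kr)$ such nodes, and the $q$th largest $k_v$ is at most $TN/(qr)=2TK/(q\delta)$. Therefore
\[
\sum_v\log(1+k_v)\le\sum_{q=1}^K\log\frac{3TK}{q\delta}\le K\log\frac{3eT}{\delta}=:A .
\]
For given shapes, the number of sequences $(k_v)$ that obey this bound is at most
\[
e^{2A}\sum_{(k_v)}\prod_v(1+k_v)^{-2}\le e^{2A}(\pi^2/6)^K .
\]
There are at most $4^K$ shapes and $(2p)^K$ choices of $(j_v,o_v)$. Thus there are at most $(C/\delta)^{2K}$ assignments.

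\emph{Step-heights.} For a fixed assignment, the vector of function values ranges over a linear space of dimension at most $K$. The resulting patterns have VC dimension at most $V=K+1$. By \citet{haussler1995}, a subset of $\{0,1\}^N$ of VC dimension at most $V$ is covered by $e(V+1)(4e/\delta)^V$ Hamming balls of radius $\delta N/2$. Multiplying by the number of assignments gives the required cover.
\end{proof}

For $a>0$, the indicator of the set $A_{g,a}=\{-a<g-f_0\le a\}$ equals $\one\{g>f_0-a\}-\one\{g>f_0+a\}$. Symmetrization and Lemma~\ref{lem:width} therefore give
\begin{equation}\label{eq:dev}
\EE\sup_{g\in\cF_K}|P_n(A_{g,a})-Q(A_{g,a})|\le C\sqrt{K/n},
\end{equation}
with $C$ independent of $a$.

\subsection{Proofs of Propositions~\ref{prop:smooth} and~\ref{prop:generic}}\label{app:props}

The upper bound in the next proof is a sparse-grid construction \citep[see][]{bungartz2004}. The lower bound tests the error on dyadic rectangles of a fixed area, in the spirit of \citet{roth1954}.

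\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\Delta$ be the collection of nonempty $S$ with $\partial_Sf_0\not\equiv0$. It is nonempty and closed under taking nonempty subsets. Call a map $\pi:\{1,\dots,T\}\to\{1,\dots,p\}$ \emph{admissible} if its image $S_\pi$ belongs to $\Delta$. By assumption, $|S_\pi|\le2$ for every admissible $\pi$.

Let $\mathcal U$ be the set of nonnegative arrays $u=(u_{tj})$ with $\sum_ju_{tj}\le1$ for each $t$. Define
\begin{equation}\label{eq:s}
\Lambda_\pi(u)=\sum_{j\in S_\pi}\ \max_{t:\pi(t)=j}u_{tj},\qquad
s=\max_{u\in\mathcal U}\ \min_{\pi\text{ admissible}}\Lambda_\pi(u).
\end{equation}
The array $u_{tj}=1/p$ shows that $s\ge1/p$, and a constant map $\pi$ shows that $s\le1$. If $T=1$ or $f_0$ is additive, the admissible maps are the constant maps to the $d$ active coordinates. This gives the two stated values of $s$.

\emph{Verification of \ref{R1}.} Let $u$ attain the maximum and put $J=\lfloor\log_2(K/T)\rfloor$. Let tree $t$ be the dyadic grid with $2^{\lfloor Ju_{tj}\rfloor}$ intervals in coordinate $j$. It has at most $2^J$ leaves and depth at most $J$.

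Let $E^j_m$ average over dyadic intervals of length $2^{-m}$ in coordinate $j$, and set $E^j_{-1}=0$. For $\ell\in\{0,1,\dots\}^p$, put $h_\ell=\prod_j(E^j_{\ell_j}-E^j_{\ell_j-1})f_0$. Applying the mean value theorem in each coordinate of $S(\ell)=\{j:\ell_j>0\}$ gives
\[
f_0=\sum_\ell h_\ell\quad\text{a.e.},\qquad \|h_\ell\|_\infty\le2^{-\sum_j\ell_j}\,\|\partial_{S(\ell)}f_0\|_\infty .
\]
If $\ell_j\le Ju_{tj}$ for all $j$, then $h_\ell$ is constant on the leaves of tree $t$. Assign $h_\ell$ to the first such tree, if there is one. The resulting step-heights are bounded by $\sum_\ell\|h_\ell\|_\infty<\infty$.

If $h_\ell\ne0$ is unassigned, choose for each $t$ a coordinate $\pi(t)$ with $\ell_{\pi(t)}>Ju_{t,\pi(t)}$. Then $S_\pi\subseteq S(\ell)\in\Delta$, so $\pi$ is admissible. For a given $\pi$, the sum of $2^{-\sum_j\ell_j}$ over all such $\ell$ is at most $C2^{-J\Lambda_\pi(u)}\le C2^{-Js}$. There are at most $p^T$ maps, so the error is at most $CK^{-s}$.

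\emph{Verification of \ref{R2}.} Fix $\zeta\in(0,1/2)$. By continuity, there are $\kappa>0$ and a union $U$ of dyadic cubes of side $2^{-\ell_0}$ such that $\Leb(U)\ge1-\zeta$ and $|\partial_Sf_0|\ge\kappa$ on $U$ for all $S\in\Delta$.

Let $g\in\cF_K$, and let $a_{tj}(x)$ be the length of the $j$th side of the leaf of tree $t$ that contains $x$. Outside a set of measure $(2+2Tp)\zeta$, a point $x$ has three properties:
\begin{itemize}
\item it belongs to $U$;
\item each of its $T$ leaves has volume at least $\zeta/K$;
\item for all $t$ and $j$, it is at distance at least $\zeta a_{tj}(x)$ from both ends of the corresponding side.
\end{itemize}
For such $x$, the array $u_{tj}=\log(1/a_{tj}(x))/\log(K/\zeta)$ lies in $\mathcal U$. By \eqref{eq:s}, some admissible $\pi$ satisfies
\begin{equation}\label{eq:hole}
\prod_{j\in S_\pi}\ \min_{t:\pi(t)=j}a_{tj}(x)\ge(\zeta/K)^s .
\end{equation}

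Fix an admissible $\pi$ and write $g=\sum_{j\in S_\pi}g_j$, where $g_j$ is the sum of the trees with $\pi(t)=j$. On a line parallel to axis $j$, a \emph{$j$-segment} is a maximal dyadic interval, of length at most $2^{-\ell_0}$, on which each of these trees stays in one leaf. The $j$-segments on a line are disjoint, and $g_j$ is constant on each of them.

Let $b_j(x)$ be the length of the $j$-segment through $x$. The third property above gives $b_j(x)\ge2^{-\ell_0-1}\zeta\min_{\pi(t)=j}a_{tj}(x)$ almost everywhere. Hence \eqref{eq:hole} implies $\prod_{j\in S_\pi}b_j(x)\ge c_1K^{-s}$, where $c_1>0$ depends on $\zeta$ but not on $K$ or $g$.

For $a>0$ and an integer $L\ge0$, put
\[
G_L=\Big\{x\in U:\ \prod_{j\in S_\pi}b_j(x)=2^{-L},\ |g(x)-f_0(x)|\le a\Big\},\qquad \omega=4a2^L/\kappa .
\]
We claim that
\begin{equation}\label{eq:GL}
\Leb(G_L)\le2\omega^{1/16}.
\end{equation}
Granting this, sum over $\pi$ and over all $L$ with $2^{-L}\ge c_1K^{-s}$. The sum over $L$ is geometric, so
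\[
\Leb\{|g-f_0|\le a\}\le(2+2Tp)\zeta+C\big(aK^s/(c_1\kappa)\big)^{1/16}.
\]
Taking $a$ to be a small multiple of $K^{-s}$ proves \ref{R2}, since $\zeta$ is arbitrary.

It remains to prove \eqref{eq:GL}. Suppose first that $S_\pi=\{j\}$. On a segment of length $2^{-L}$ in $U$, the forest is constant and $f_0$ is monotone with slope at least $\kappa$ in absolute value. So $G_L$ occupies at most a fraction $\min(1,\omega)\le\omega^{1/16}$ of the segment.

Now suppose that $S_\pi=\{1,2\}$, relabelling if necessary. Fix the other coordinates and write $|\cdot|$ for area. For a dyadic rectangle $\Psi=I_1\times I_2$ of area $2^{-L}$, let $G_\Psi$ be the set of points of $G_L\cap\Psi$ whose two segments are $I_1$ and $I_2$. These sets partition the section of $G_L$. Put $\rho_\Psi=|G_\Psi|/|\Psi|$.

Let $h_\Psi$ be the fraction of $x_2\in I_2$ for which $I_1\times\{x_2\}$ is a $1$-segment, and define $h'_\Psi$ symmetrically. Then $\rho_\Psi\le h_\Psi h'_\Psi$. Each segment determines at most one dyadic rectangle of area $2^{-L}$ that contains it and has it as a side length. Therefore
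\[
\sum_\Psi|\Psi|h_\Psi\le1,\qquad\sum_\Psi|\Psi|h'_\Psi\le1 .
\]

Choose $x_1,x_1'\in I_1$ and $x_2,x_2'\in I_2$ independently and uniformly. By two applications of the Cauchy--Schwarz inequality, the four corners that they form all lie in $G_\Psi$ with probability at least $\rho_\Psi^4$. On that event the mixed difference of $g_1+g_2$ over the corners is zero, so that of $f_0$ is at most $4a$ in absolute value.

A nonempty $G_\Psi$ forces $\Psi$ to lie in one cube of $U$. Hence $\kappa|x_1-x_1'||x_2-x_2'|\le4a=\kappa\omega|\Psi|$. One of the two distances is then at most $\sqrt\omega$ times the length of its side, which has probability at most $4\sqrt\omega$. Thus $\rho_\Psi\le\sqrt2\,\omega^{1/8}$. Taking the geometric mean of the two bounds,
\[
\rho_\Psi\le2^{1/4}\omega^{1/16}\sqrt{h_\Psi h'_\Psi}\le\omega^{1/16}(h_\Psi+h'_\Psi).
\]
Multiply by $|\Psi|$, sum over $\Psi$, and integrate over the other coordinates to obtain \eqref{eq:GL}.
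\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Put $s=\bar\alpha/d$, so that $\sum_js/\alpha_{rj}=1$ for every $r$. We identify subsets of $[0,1]^d$ with the corresponding cylinders in $[0,1]^p$.

\emph{Verification of \ref{R1}.} Let $f\in\Gamma$. Extend the faces of the boxes $\Xi_r$ to a fixed product grid. Halve each grid cell inside $\Xi_r$ a further $\lfloor Js/\alpha_{rj}\rfloor$ times in coordinate $j$. This gives one tree with at most $C2^J$ leaves and depth at most $C+J$. The oscillation of $f$ on the interior of each leaf is at most $C2^{-Js}$. Taking the other trees to be zero, we see that every $f\in\Gamma$ satisfies \ref{R1}.

\emph{Construction of $\xi$.} For $m\ge1$, divide the $j$th side of $\Xi_r$ into $\lceil2^{ms/\alpha_{rj}}\rceil$ equal parts. This gives a family $\mathcal A_{rm}$ of $N_{rm}\ge2^m$ congruent cells. For a cell $A$, let $\psi_A$ be the product of the $d$ tent functions of height one on its sides. With independent $U_A$ uniform on $[-1,1]$, define
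\[
\xi=\sum_{r=1}^R\sum_{m\ge1}2^{-ms}\sum_{A\in\mathcal A_{rm}}U_A\psi_A .
\]
The series converges uniformly. Within $\Xi_r$, a step of length $h$ in coordinate $j$ changes $\xi$ by at most
\[
\sum_m2^{-ms}\min\{2,Ch2^{ms/\alpha_{rj}}\}\lesssim h^{\alpha_{rj}},
\]
because $\alpha_{rj}<1$. So $\xi$ is continuous, lies in $\Gamma$, and has the stated bounds.

\emph{Verification of \ref{R2}.} Let $f_0=f+\kappa\xi$. Fix $r$, a rational $a>0$ and an integer $M\ge1$. For large $m$, put
\[
W_m=\sup_{g\in\cF_{\lfloor2^m/M\rfloor}}\frac{\Leb\{x\in\Xi_r:-a2^{-ms}<g(x)-f_0(x)\le a2^{-ms}\}}{\Leb(\Xi_r)} .
\]
Condition on all coefficients other than $U_A$, $A\in\mathcal A_{rm}$. Let $V_A$ be independent uniform points in these cells. By Jensen's inequality,
\[
\EE W_m\le\EE\sup_g\frac1{N_{rm}}\sum_{A\in\mathcal A_{rm}}\one\{-a2^{-ms}<g(V_A)-f_0(V_A)\le a2^{-ms}\}.
\]
The pairs $(V_A,f_0(V_A))$ are independent. For fixed $g$, integrating over $U_A$ shows that each indicator has mean at most
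\[
\chi(a)=\EE\min\{1,a/(\kappa\psi_A(V_A))\}.
\]
This quantity does not depend on $A$ or $m$, and it tends to zero with $a$. Symmetrization and Lemma~\ref{lem:width} give $\EE W_m\le\chi(a)+C/\sqrt M$.

Changing one $U_A$ changes $W_m$ by at most $1/N_{rm}$. By McDiarmid's inequality,
\[
\PP\{W_m>\chi(a)+C/\sqrt M+\zeta\}\le\exp(-2\zeta^22^m)\qquad\text{for all }\zeta>0 .
\]
By the Borel--Cantelli lemma, almost surely $\limsup_mW_m\le\chi(a)+C/\sqrt M$, simultaneously for all $r$, $a$ and $M$. Choose $a$ and $M$ to make this bound as small as desired. Given a large $K$, take $m$ with $MK\le2^m<2MK$. Then $\cF_K\subseteq\cF_{\lfloor2^m/M\rfloor}$ and $a2^{-ms}>a(2M)^{-s}K^{-s}$, which proves \ref{R2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

\begin{proof}
Write $\langle\cdot\rangle$ and $\Cov$ for posterior expectation and covariance. Primes refer to the second draw. Put
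\[
r_i=\mu_i-\mu_{0i}-y,\qquad G_i=\one\{r_i>0\},\qquad\omega=\sigma_0^2/\sigma^2\in[e^{-\rho},e^\rho].
\]
The function $Y\mapsto\langle G_i\rangle$ is smooth and bounded, with
\[
\frac{\partial}{\partial Y_i}\langle G_i\rangle=\Cov\big(G_i,(\mu_i-Y_i)/\sigma^2\big).
\]
This derivative grows at most linearly in $Y$. Indeed, the marginal density of $Y$ is at least $c\exp(-C\|Y\|^2)$, so the posterior probability of $\|\mu-Y\|>x$ is at most $C\exp(C\|Y\|^2-cx^2)$. Since $\mu_i-Y_i=r_i+y-\varepsilon_i$, Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
\EE\Big\langle\sum_i\varepsilon_iG_i\Big\rangle
=\EE\sum_i\Cov(G_i,\omega r_i)+\EE\,\Cov\Big(\sum_i(y-\varepsilon_i)G_i,\ \omega\Big).
\end{equation}
The left side is at most $H(y)$. The last term is at most $(e^\rho-e^{-\rho})(n|y|+H(y))$ in absolute value. Finally, $r_i>0\ge r_i'$ whenever $G_i(1-G_i')=1$, so
\[
\Cov(G_i,\omega r_i)=\big\langle G_i(1-G_i')(\omega r_i-\omega'r_i')\big\rangle
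\ge e^{-\rho}\big\langle G_i(1-G_i')(\mu_i-\mu_i')\big\rangle .
\]
Insert these bounds in \eqref{eq:stein}, and use $e^\rho\le e$ and $e^\rho-e^{-\rho}\le2.4\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put
\[
K_n=\big\lceil(n/\log n)^{1/(2s+1)}\big\rceil,\qquad m_n=(n/K_n)^{1/3},\qquad z=\log(\sigma^2/\sigma_0^2).
\]
Then $\epsilon_n\asymp K_n^{-s}$, $n\epsilon_n^2\asymp K_n\log n$, $\delta_n^2\asymp K_n/n$ and $\log m_n\asymp\log n$. Call a leaf \emph{large} if it contains at least $m_n$ sample points, and let $K^+(\cE)$ be the number of large leaves. For constants $C_2$ and $C_3$ chosen below, put $\bar K_n=C_2n\epsilon_n^2$ and
\[
\Theta_n=\{(f,\cE,\sigma):\ K(\cE)\le\bar K_n,\ K^+(\cE)\le C_3K_n,\ |z|\le1/\log n\}.
\]
This set depends on the covariates but not on the noise.

In Lemmas~\ref{lem:local} and~\ref{lem:contract} we condition on the covariates. We assume that they lie in the event of \ref{P1} and avoid the relevant null sets; the bounds are uniform over such designs. Let $p_{f,\sigma}$ be the conditional density of $Y=(Y_1,\dots,Y_n)$, and let $p_0$ be the true one.

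The tail bound \ref{T1} alone gives $K(\cE)\lesssim K_n\log n$, which is too weak for our purpose. The next lemma gains the missing logarithm from the Gaussian prior on the step-heights. It uses a fractional moment of the marginal likelihood, a device related to that of \citet{walker2004}.

\begin{lemma}[Localization]\label{lem:local}
There are constants $C_1,C_2,C_3$ such that, with probability tending to one,
\begin{equation}\label{eq:evid}
\int\frac{p_{f,\sigma}}{p_0}(Y)\,d\Pi\ge e^{-C_1n\epsilon_n^2},
\end{equation}
and such that $\Pi(\Theta_n\mid D_n)\to1$ in probability.
\end{lemma}

\begin{proof}
\emph{The denominator.} Take $g\in\cF_{K_n}$ from \ref{R1}. Move each split-point in coordinate $j$ down to the nearest element of $Z_j\cup\{0\}$. Delete the splits that become trivial, together with their empty branches. By \ref{P1}, at most $CK_n\log n$ sample points change a leaf. The step-heights are bounded, so the resulting forest $\hat g$ satisfies
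\[
\sum_i(\hat g-f_0)^2(X_i)\lesssim nK_n^{-2s}+K_n\log n\lesssim n\epsilon_n^2 .
\]
Consider the parameters that have the ensemble of $\hat g$, step-heights within $1/n$ of those of $\hat g$, and $|\sigma^2-\sigma_0^2|\le1/n$. By \ref{T3} and \ref{P3}, they have prior mass at least $n^{-CK_n}$. For each of them, the mean and the variance of $\log(p_0/p_{f,\sigma})$ under $p_0$ are at most $b=Cn\epsilon_n^2$. For a probability measure $\bar\Pi$ on such parameters, $\int p_{f,\sigma}/p_0\,d\bar\Pi\ge e^{-2b}$ with probability at least $1-1/b$ \citep[Lemma~10]{ghosal2007}. This proves \eqref{eq:evid}.

\emph{The total size.} For any set $A$, the expectation of $\int_Ap_{f,\sigma}/p_0\,d\Pi$ is $\Pi(A)$. By \ref{T1} and \eqref{eq:evid}, $\Pi(K(\cE)>\bar K_n\mid D_n)\to0$ in probability if $C_2$ is large enough. Fix such a $C_2$.

\emph{A fractional moment.} Let $\mathcal N$ be the integral of $p_{f,\sigma}/p_0$ with respect to $\Pi$ over $\{K(\cE)\le\bar K_n\}\setminus\Theta_n$. Integrating out the step-heights gives the density $p_{\cE,z}$ of $\mathrm N(0,\sigma_0^2e^zI+\Sigma_\cE)$, where
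\[
\Sigma_\cE=\frac{c_\beta}{T}\sum_{t,k}\one_{tk}\one_{tk}^\top,\qquad\one_{tk}=(\one\{X_i\in\Omega_k^t\})_{i\le n}.
\]
This matrix has rank at most $K(\cE)$ and eigenvalues at most $c_\beta n$.

If $z\le z'\le z+1/n$, comparing the covariance matrices gives $p_{\cE,z}\le\sqrt e\,p_{\cE,z'}$ pointwise. Hence
\[
\mathcal N\le\sqrt e\sum_{(\cE,z)\in\mathcal S}\Pi(\cE)\,\frac{p_{\cE,z}}{p_0}(Y).
\]
Here $\mathcal S$ consists of the pairs with $K(\cE)\le\bar K_n$ and $nz\in\mathbb Z$ for which either $|z|>1/(2\log n)$ or $K^+(\cE)>C_3K_n$. With $\theta=1/\log n$, subadditivity of $x\mapsto x^{1-\theta}$ gives
\begin{equation}\label{eq:frac}
\EE\,\mathcal N^{1-\theta}\le\sqrt e\sum_{(\cE,z)\in\mathcal S}\Pi(\cE)^{1-\theta}A(\cE,z),\qquad A(\cE,z)=\int p_{\cE,z}^{1-\theta}p_0^\theta .
\end{equation}
By H\"older's inequality and \ref{T2},
\begin{equation}\label{eq:holder}
\sum_{\cE:K(\cE)\le\bar K_n}\Pi(\cE)^{1-\theta}\le n^{C\theta\bar K_n}=e^{C\bar K_n}.
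\end{equation}

For normal densities $q$ and $q_0$ with covariance matrices $V$ and $V_0$ and arbitrary means, direct integration gives
\[
\int q^{1-\theta}q_0^\theta\le(\det V)^{\theta/2}(\det V_0)^{(1-\theta)/2}\det\big(\theta V+(1-\theta)V_0\big)^{-1/2}.
\]
Put $\varphi(z)=\log(1-\theta+\theta e^z)-\theta z$ and $\tilde\sigma^2=\sigma_0^2(1-\theta+\theta e^z)$. Then
\begin{equation}\label{eq:aff}
A(\cE,z)\le e^{-n\varphi(z)/2}\ \det\Big(I+\frac{\Sigma_\cE}{\sigma_0^2e^z}\Big)^{\theta/2}\det\Big(I+\frac{\theta\Sigma_\cE}{\tilde\sigma^2}\Big)^{-1/2}.
\end{equation}
The middle factor is at most $\exp(C\bar K_n+\theta\bar K_n|z|)$, and the last is at most one. The function $\varphi$ is convex, $\varphi(0)=\varphi'(0)=0$, and $\varphi''\ge c\theta$ on $[-1,1]$. Thus $\varphi(z)\ge c\theta\min(z^2,|z|)$.

If $|z|>1/(2\log n)$, then $n\varphi(z)\ge cn|z|/\log^2n$. Since $\bar K_n\le n^{1-c}$ for large $n$, these terms contribute at most $\exp(-cn/\log^3n)$ to \eqref{eq:frac}.

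For the remaining terms, $|z|\le1/(2\log n)$ and some tree $t$ has more than $C_3K_n/T$ large leaves. The matrix $\Sigma_\cE$ dominates the contribution of this tree. The nonzero eigenvalues of that contribution are $c_\beta/T$ times the numbers of sample points in its leaves. So the last factor in \eqref{eq:aff} is at most
\[
(1+c\theta m_n)^{-C_3K_n/(2T)}\le\exp(-cC_3n\epsilon_n^2).
\]
There are at most $n+1$ such values of $z$. Combining this with \eqref{eq:holder}, and noting that $c$ and $C$ do not depend on $C_3$, we can choose $C_3$ so that
\[
\EE\,\mathcal N^{1-\theta}\le e^{-(C_1+2)n\epsilon_n^2}\qquad\text{for large }n .
\]
By Markov's inequality, $\mathcal N\le e^{-(C_1+1)n\epsilon_n^2}$ with probability tending to one. Together with \eqref{eq:evid}, this proves the lemma.
\end{proof}

\begin{lemma}[Width and contraction]\label{lem:contract}
Uniformly in $y\in\RR$,
\begin{equation}\label{eq:H}
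\EE\max_{(f,\cE,\sigma)\in\Theta_n}\Big|\sum_i\varepsilon_i\one\{f(X_i)>f_0(X_i)+y\}\Big|\le Cn\delta_n .
\end{equation}
Moreover, $\Pi(\|f-f_0\|_{1,n}>M_0\epsilon_n\mid D_n)\to0$ in probability for some $M_0$.
\end{lemma}

\begin{proof}
On $\Theta_n$, at most $\bar K_nm_n$ sample points lie in a leaf that is not large. By Lemma~\ref{lem:prune}, $f$ agrees at all other sample points with a forest that has at most $C_3K_n+T$ leaves. By Lemma~\ref{lem:width}, the left side of \eqref{eq:H} is at most
\[
C\sqrt{nK_n}+\bar K_nm_n\,\EE\max_i|\varepsilon_i|
\lesssim\sqrt{nK_n}+K_n(n/K_n)^{1/3}(\log n)^{3/2}\lesssim n\delta_n .
\]

For the second assertion, put $\iota_i(f)=2\cdot\one\{f(X_i)>f_0(X_i)\}-1$. Consider the test that rejects when
\[
\max_{(f,\cE,\sigma)\in\Theta_n}\sum_i\iota_i(f)\big(Y_i-f_0(X_i)\big)>n\epsilon_n .
\]
By \eqref{eq:H} and Markov's inequality, its type I error is at most $C\delta_n/\epsilon_n\to0$. Under a parameter $(f,\cE,\sigma)\in\Theta_n$, the sum belonging to $f$ is $\mathrm N(n\|f-f_0\|_{1,n},n\sigma^2)$. If $\|f-f_0\|_{1,n}>M_0\epsilon_n$ with $M_0>1$, the type II error is therefore at most $\exp(-c(M_0-1)^2n\epsilon_n^2)$.

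Consequently, on the event that the test accepts and \eqref{eq:evid} holds, the expected posterior mass of these parameters is at most $\exp\{(C_1-c(M_0-1)^2)n\epsilon_n^2\}$. Take $M_0$ large and apply Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Lemma~\ref{lem:contract}. For the others, replace $M_n$ by a constant $M$. It suffices to show that, for each inequality, the limit superior of its failure probability tends to zero as $M\to\infty$. In Steps 1--4, $X_*$ is a uniformly chosen sample point.

Since $Q$ has a bounded density, \ref{R2} holds with $Q$ in place of $\Leb$. Combining it with \eqref{eq:dev}, for all fixed $\zeta,b>0$ we have, with probability tending to one,
\begin{equation}\label{eq:emp}
\sup_{g\in\cF_{\lceil bK_n\rceil}}P_n\big(|g-f_0|<c_\zeta\lceil bK_n\rceil^{-s}\big)\le2\zeta .
\end{equation}
The constant $c_\zeta$ does not depend on $b$.

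\emph{Step 1: the error.} Lemma~\ref{lem:contract} and Markov's inequality give
\begin{equation}\label{eq:markov}
\PP_0\{|f(X_*)-f_0(X_*)|>M\epsilon_n\}\le M_0/M+o(1).
\end{equation}
On $\Theta_n$, the forest $f$ agrees with a member of $\cF_{\lceil(C_3+1)K_n\rceil}$ at all but $\bar K_nm_n=o(n)$ sample points. By \eqref{eq:emp}, the probability that $|f(X_*)-f_0(X_*)|<\epsilon_n/M$ is at most $2\zeta+o(1)$, provided $M$ is large in terms of $\zeta$. This proves \eqref{eq:error}.

\emph{Step 2: the leaf counts.} Let $B>1$. On $\Theta_n$, the fraction of sample points with $N_\cE(X_i)<n/(BK_n)$ is at most $\bar K_nm_n/n+C_3/B$.

In the other direction, each tree has at most $K_n/B$ leaves with at least $Bn/K_n$ sample points. Put $b=2T/B$. By Lemma~\ref{lem:prune}, for large $n$ the forest $f$ agrees with a member of $\cF_{\lceil bK_n\rceil}$ at all sample points with $N_\cE(X_i)\ge Bn/K_n$. Split these points according to whether $|f-f_0|<c_\zeta\lceil bK_n\rceil^{-s}$. Then \eqref{eq:emp} and \eqref{eq:markov} give
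\[
\PP_0\{N_\cE(X_*)\ge Bn/K_n\}\le2\zeta+CB^{-s}/c_\zeta+o(1).
\]
Choose $\zeta$ small and then $B$ large. Since $\sigma\to\sigma_0$ in probability and $K_n/n\asymp\delta_n^2$, this proves \eqref{eq:count}.

\emph{Step 3: the lower bound on the spread.} Condition on the data, $X_*$, $f'$, $\cE$ and $\sigma$. Condition also on all step-heights of $f$ except that of one leaf attaining the minimum $N_\cE(X_*)$. Then $f(X_*)$ is normal with variance $(N_\cE(X_*)/\sigma^2+T/c_\beta)^{-1}$.

If $N_\cE(X_*)\le Bn/K_n$ and $|z|\le1$, the standard deviation is at least $c\delta_n/\sqrt B$. The conditional probability of $|f(X_*)-f'(X_*)|<\delta_n/M$ is then at most $C\sqrt B/M$. With Step 2, this gives the lower bound in \eqref{eq:spread}.

\emph{Step 4: the upper bound on the spread.} Conditioning the posterior on $\Theta_n$ changes it by $o(1)$ in total variation, in probability. We may therefore take $f$ and $f'$ to be drawn from the conditioned posterior. This is the posterior for the prior $\Pi(\cdot\mid\Theta_n)$, which does not depend on the noise.

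Given the covariates, apply Theorem~\ref{thm:two} with $\mu_i=f(X_i)$, $\mu_{0i}=f_0(X_i)$ and $\rho=1/\log n$. By \eqref{eq:H}, $H(y)\le Cn\delta_n$. Integrate the inequality over $y\in[-a,a]$. If $\mu_i$ and $\mu_i'$ are both within $a$ of $\mu_{0i}$, the $i$th summand integrates to $(\mu_i-\mu_i')_+^2$. By symmetry between the draws,
\[
\EE\Big[(f-f')^2(X_*)\,\one\big\{|f-f_0|(X_*)\le a,\ |f'-f_0|(X_*)\le a\big\}\Big]\le Ca\Big(\delta_n+\frac a{\log n}\Big).
\]
Take $a=M\epsilon_n$. Markov's inequality and \eqref{eq:markov} give
\[
\PP_0\big\{|f(X_*)-f'(X_*)|>M\epsilon_n(\log n)^{-1/4}\big\}\le\frac{2M_0+C}{M}+o(1).
\]
This completes the proof of \eqref{eq:spread}.

\emph{Step 5: a new point.} Suppose that the split-net is nonrandom and $X_*=X_{n+1}$. Introduce a response $Y_{n+1}$ from \eqref{eq:model}. Let $\Pi_n$ and $\Pi_{n+1}$ be the posteriors from $n$ and $n+1$ observations under the same prior. Condition~\ref{P1} also holds for the larger sample.

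By exchangeability, Steps 1--4 apply to draws from $\Pi_{n+1}$ evaluated at $X_{n+1}$. The extra point changes $N_\cE(X_{n+1})$ by one, which is negligible because $n/K_n\to\infty$. So it suffices to show that the total variation distance between $\Pi_n$ and $\Pi_{n+1}$ tends to zero in probability.

Under $\Pi_n$, Lemmas~\ref{lem:local} and~\ref{lem:contract} show that $K(\cE)\le\bar K_n=o(n)$ with probability tending to one and that $\|f-f_0\|_{1,n}\to0$ in probability. By \eqref{eq:dev}, $Q(|f-f_0|>a)\to0$ in probability for every $a>0$. Hence $f(X_{n+1})-f_0(X_{n+1})\to0$ in probability, and also $\sigma\to\sigma_0$.

Let $\phi_\sigma$ be the $\mathrm N(0,\sigma^2)$ density. The density of $\Pi_{n+1}$ with respect to $\Pi_n$ is proportional to $\phi_\sigma(Y_{n+1}-f(X_{n+1}))$. This factor is bounded on $\{|z|\le1\}$, a set whose mass tends to one under both posteriors. Under $\Pi_n$ it differs by $o(1)$ in probability from $\phi_{\sigma_0}(\varepsilon_{n+1})$, which does not depend on the parameter and whose reciprocal is bounded in probability. Bounded convergence shows that the two posteriors, conditioned on $\{|z|\le1\}$, merge in total variation. The same then holds without the conditioning.
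\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}\label{app:cover}

\begin{proof}
All functions below are evaluated at $X_*$. Let $M_n\to\infty$ with $M_n^2\ll(\log n)^{1/4}$. By Theorem~\ref{thm:main}, the conditional probability of \eqref{eq:error}--\eqref{eq:count} given $(D_n,X_*)$ tends to one in probability.

The posterior law of $f(X_*)$ is continuous. Conditionally on $(D_n,X_*)$, the definitions of the quantiles give the following.
\begin{itemize}
\item $|f-f'|\ge w_n$ with probability at least $\gamma^2/4$.
\item $|f-f'|\le w_n$ with probability at least $(1-\gamma)^2$.
\item $|f-f_0|\ge|\hat f_n-f_0|$ with probability at least $1/2$.
\item $|f-f_0|\le|\hat f_n-f_0|+w_n$ with probability at least $1-\gamma$.
\item Each of $\sigma/\sqrt{N_\cE}\le v_n$ and $\sigma/\sqrt{N_\cE}\ge v_n$ has probability at least $1/2$.
\end{itemize}
With probability tending to one, each of these events therefore intersects the event \eqref{eq:error}--\eqref{eq:count}. It follows that, with probability tending to one,
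\[
\frac{\delta_n}{M_n}\le w_n\le\frac{M_n\epsilon_n}{(\log n)^{1/4}},\qquad
\frac{\delta_n}{M_n}\le v_n\le M_n\delta_n,\qquad
\frac{\epsilon_n}{2M_n}\le|\hat f_n-f_0|\le M_n\epsilon_n .
\]
Since $M_n$ may diverge arbitrarily slowly and $\epsilon_n=\delta_n\sqrt{\log n}$, assertions (ii) and (iii) follow. Assertion (i) follows from (ii) with $L_n=1$, because $I_n\subseteq[\hat f_n-w_n,\hat f_n+w_n]$.
\end{proof}

\end{document}
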